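\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\im}{\mathrm i}
\newcommand{\df}{\mathrm d}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}

\title[Stochastic NLS with jump noise via moving Galerkin spaces]
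{Martingale solutions of the nonlinear Schr\"odinger equation with Marcus jump noise via Galerkin spaces that move with the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brze\'zniak, Hornung and Manna on martingale solutions in the energy space for the focusing and defocusing nonlinear Schr\"odinger equation with multiplicative jump noise in Marcus form. The Galerkin spaces are transported by the unitary flow of the noise. The noise then needs no truncation, and the approximate problems are ordinary differential equations with random coefficients. Compactness comes from the Arzel\`a--Ascoli theorem, and no stochastic integral has to be passed to the limit. The heat kernel bounds and the doubling condition of the original theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction}

We consider a nonlinear Schr\"odinger equation (NLS) perturbed by linear jump noise of Marcus type,
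\begin{equation}\label{eq:nls}
\df u=-\im\big(Au+F(u)\big)\,\df t-\im\sum_{m=1}^N B_mu\diamond\df L_m,\qquad u(0)=u_0 .
\end{equation}
The operator $A$ is self-adjoint and nonnegative on an $L^2$-space $H$, and $u_0$ lies in its form domain $E_A$. The standard examples are Laplacians on compact manifolds or bounded domains, with a subcritical power $F(u)=\pm|u|^{\alpha-1}u$. The operators $B_m$ are bounded and self-adjoint, and they need not commute. The driving process is
$L(t)=\int_0^t\int_\Ball l\,\tilde\eta(\df s,\df l)$,
where $\Ball$ is the closed unit ball of $\R^N$ and $\tilde\eta$ is a compensated Poisson random measure with intensity $\nu$. We write
\[
G(u)=Au+F(u),\qquad \B(l)=\sum_{m=1}^Nl_mB_m,\qquad J_l=e^{-\im\B(l)} .
\]
In the Marcus interpretation \cite{Mar}, a jump $l$ of $L$ sends $u$ to $J_lu$, and \eqref{eq:nls} stands for
\begin{equation}\label{eq:int}
\begin{split}
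u(t)=u_0&-\im\int_0^tG(u(s))\,\df s+\int_0^t\!\!\int_\Ball(J_l-I)u(s-)\,\tilde\eta(\df s,\df l)\\
&+\int_0^t\!\!\int_\Ball\big(J_l-I+\im\B(l)\big)u(s)\,\nu(\df l)\,\df s .
\end{split}
\end{equation}

For Gaussian noise, the energy space theory on $\R^d$ was developed with dispersive estimates in \cite{dBD,BRZ}. Brze\'zniak, Hornung and Weis \cite{BHW} constructed martingale solutions in an abstract setting from energy estimates and compactness alone; see \cite{Hor} for unbounded domains. For jump noise on $\R^d$ we refer to \cite{dBH}, and to \cite{BLZ,LXYZ}, which treat Marcus noise by Strichartz estimates.

The existence theorem for \eqref{eq:nls} in the abstract setting is due to Brze\'zniak, Hornung and Manna \cite{BHM}. Their proof has to overcome two difficulties. First, the spectral projections of a Galerkin scheme need not be uniformly bounded on $L^{\alpha+1}$, so projecting the noise spoils the energy estimate. They therefore truncate the noise with Littlewood--Paley operators, which requires Gaussian bounds and a spectral multiplier theorem. Second, the approximate solutions jump. This leads to the Aldous condition, tightness in a non-metrizable space of \cadlag{} paths, a Skorokhod--Jakubowski representation, and a limit passage in stochastic integrals.

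Our aim is to show that one change in the approximation removes both difficulties. Let $U(t)$ be the unitary solution operator of \eqref{eq:nls} with $A=0$ and $F=0$, and let $P_n$ be the spectral projections of $A$, with ranges $H_n$. We seek the approximate solution in the moving space $U(t)H_n$:
\[
u_n=Uv_n,\qquad \dot v_n=-\im P_nU^*G(Uv_n).
\]
The noise acts on $u_n$ without truncation. The drift is still Hamiltonian, so it drops out of the energy balance. Moreover, $v_n$ has no jumps, and its equation can be passed to the limit path by path. We obtain the following result.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:space}, \ref{ass:F} and \ref{ass:noise} hold, and let $T>0$ and $u_0\in E_A$. Then \eqref{eq:nls} has a martingale solution $(\bar\Omega,\bar{\mathcal F},\bar\Prob,\bar\eta,\bar{\mathbb F},u)$ on $[0,T]$. Its paths are \cadlag{} in $H$,
\[
\bar\E\sup_{t\in[0,T]}\|u(t)\|_{E_A}^q<\infty\qquad\text{for all }q\in[1,\infty),
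\]
and almost surely $\|u(t)\|_H=\|u_0\|_H$ for all $t\in[0,T]$.
\end{theorem}

This contains \cite[Theorem 1.1]{BHM}, under fewer hypotheses; see Remark \ref{rem:compare}. Besides textbook facts, the proof quotes only It\^o's formula and Prokhorov's theorem for stable convergence.

Several ingredients come from earlier work. Factoring out the flow of the noise is the Doss--Sussmann transformation \cite{Dos,Sus}, applied to the NLS with Gaussian noise in \cite{BRZ}. The closest precedent we know for transforming first and discretizing afterwards is the finite element scheme of Goldys, Grotowski and Le \cite{GGL} for the stochastic Landau--Lifshitz--Gilbert equation. For Wiener noise, Goldys and Peszat \cite{GP} construct operator-valued flows by expanding in products of the $B_m$, and Lemma \ref{lem:K} is a Hilbert space version of that expansion. The Taylor estimate of the energy along $s\mapsto J_{sl}u$ follows \cite{BHM}. Building weak solutions on an extension of the original probability space is the method of Jacod and M\'emin \cite{JM2}. It replaces the Skorokhod representation with fixed noise, for whose pitfalls see \cite{OS}. Our contribution is to combine these tools into a proof that avoids the two difficulties above.

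Sections \ref{sec:frame} and \ref{sec:ex} contain the assumptions and examples, and Section \ref{sec:comp} the compactness tools. The flow $U$ is constructed in Section \ref{sec:flow}. We estimate the Galerkin solutions in Section \ref{sec:energy} and take the limit in Section \ref{sec:limit}. It\^o's formula is recalled in the appendix.

\section{Framework and Assumptions}\label{sec:frame}

Fix a $\sigma$-finite measure space $M$ and $\alpha>1$. We use the complex spaces
\[
H=L^2(M),\qquad X=L^{\alpha+1}(M),\qquad X^*=L^{(\alpha+1)/\alpha}(M).
\]
Let $A\ge0$ be self-adjoint on $H$, and let $E_A=\mathcal D(A^{1/2})$ with $\|u\|_{E_A}^2=\|u\|_H^2+\|A^{1/2}u\|_H^2$. In the Gelfand triple $E_A\subset H\subset E_A^*$, the operator $A$ extends to a bounded map $E_A\to E_A^*$. The bracket $\langle\cdot,\cdot\rangle$ denotes the sesquilinear pairings that extend the inner product of $H$. All derivatives are real Fr\'echet derivatives.

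\begin{assumption}\label{ass:space}
The space $E_A$ is compactly embedded in $H$ and in $X$.
\end{assumption}

In particular $H$ is separable, and $P_n=\mathbf 1_{[0,n]}(A)$ has finite-dimensional range $H_n\subset E_A$. On each of $E_A$, $H$ and $E_A^*$, the $P_n$ are contractions that converge strongly to $I$.

\begin{assumption}\label{ass:F}
The map $F:X\to X^*$ is of class $C^1$ and satisfies
\[
\|F(u)\|_{X^*}\le C\|u\|_X^\alpha,\qquad \|F'[u]\|_{X\to X^*}\le C\|u\|_X^{\alpha-1},\qquad \langle F(u),u\rangle\in\R .
\]
There is $\hat F:X\to\R$ with $\hat F'[u]h=\Real\langle F(u),h\rangle$, and one of the following holds.
\begin{itemize}
\item[i)] Defocusing case: $C^{-1}\|u\|_X^{\alpha+1}\le\hat F(u)\le C\|u\|_X^{\alpha+1}$.
\item[ii)] Focusing case: $0\le-\hat F(u)\le C\|u\|_X^{\alpha+1}$, and for some $\theta\in(0,\frac2{\alpha+1})$,
\begin{equation}\label{eq:GN}
\|u\|_X\le C\|u\|_H^{1-\theta}\|u\|_{E_A}^\theta,\qquad u\in E_A .
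\end{equation}
\end{itemize}
\end{assumption}

The energy $\mathcal E(u)=\frac12\|A^{1/2}u\|_H^2+\hat F(u)$ is then of class $C^2$ on $E_A$, with second derivative bounded on bounded sets. The map $G:E_A\to E_A^*$ is Lipschitz on bounded sets, and
\begin{equation}\label{eq:ham}
\mathcal E'[u]h=\Real\langle G(u),h\rangle,\qquad \langle G(u),u\rangle\in\R .
\end{equation}
We also note that
\begin{equation}\label{eq:weak}
u_j\to u\text{ in }H,\quad \|u_j\|_{E_A}\le R\qquad\Longrightarrow\qquad \|u\|_{E_A}\le R,\quad G(u_j)\rightharpoonup G(u)\text{ in }E_A^* .
\end{equation}
Indeed, such a sequence converges weakly in $E_A$, and hence strongly in $X$.

\begin{assumption}\label{ass:noise}
The measure $\nu$ on $\Ball$ is $\sigma$-finite, and $\int_\Ball|l|^2\nu(\df l)<\infty$. The operators $B_1,\dots,B_N\in\mathcal L(H)$ are self-adjoint, restrict to bounded operators on $E_A$, and satisfy $\|B_mu\|_X\le C\|u\|_X$ for $u\in E_A$.
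\end{assumption}

\begin{definition}\label{def:sol}
A \emph{martingale solution} of \eqref{eq:nls} on $[0,T]$ consists of a probability space $(\bar\Omega,\bar{\mathcal F},\bar\Prob)$, a filtration $\bar{\mathbb F}$ satisfying the usual conditions, a time homogeneous $\bar{\mathbb F}$-Poisson random measure $\bar\eta$ with intensity $\nu$, and an adapted process $u\in L^2(\bar\Omega\times[0,T];E_A^*)$. Almost surely, $u$ is \cadlag{} in $E_A^*$ and weakly \cadlag{} in $E_A$, and \eqref{eq:int}, driven by $\bar\eta$, holds in $E_A^*$ for all $t\in[0,T]$.
\end{definition}

\begin{remark}\label{rem:compare}
The hypotheses of \cite[Section 2]{BHM} imply ours. There $M$ has finite measure, so compactness of $E_A\hookrightarrow X$ gives compactness of $E_A\hookrightarrow H$. The embedding $(H,E_A)_{\theta,1}\hookrightarrow X$ assumed there gives \eqref{eq:GN}. We do not use the doubling condition, the auxiliary operator $S$, or its Gaussian bounds.

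The arXiv version of \cite[Theorem 1.1]{BHM} is printed with $u_0\in H$. The definition of a solution in that paper requires $u_0\in E_A$. This is also necessary, since $u(0)=u_0$ and the paths lie in $E_A$.
\end{remark}

\section{Examples}\label{sec:ex}

By Remark \ref{rem:compare}, every example in \cite[Section 3]{BHM} is covered, including the fractional NLS. We record the basic cases, together with one in which $M$ has infinite measure.

\begin{corollary}
In dimension $d$, let $A$ be $-\Delta$ on a compact Riemannian manifold, on a bounded domain with Dirichlet conditions, or on a bounded Lipschitz domain with Neumann conditions; or let $A=-\Delta+|x|^2$ on $\R^d$. Let the $B_m$ be multiplications by bounded real Lipschitz functions, and let $\nu$ be as in Assumption \ref{ass:noise}. Then Theorem \ref{thm:main} applies to $F(u)=|u|^{\alpha-1}u$ for $1<\alpha<1+\frac4{(d-2)_+}$, and to $F(u)=-|u|^{\alpha-1}u$ for $1<\alpha<1+\frac4d$.
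\end{corollary}

\begin{proof}
Assumption \ref{ass:space} follows from the Rellich--Kondrachov theorem; on $\R^d$ the potential controls the tails. Estimate \eqref{eq:GN} is the Gagliardo--Nirenberg inequality with $\theta=\frac{d(\alpha-1)}{2(\alpha+1)}$. The other conditions follow from H\"older's inequality and the product rule.
\end{proof}

\section{Compactness Criteria}\label{sec:comp}

The only path space we need is the separable Banach space $\mathcal C=C([0,T];H)$.

\begin{lemma}\label{lem:AA}
For $r>0$, the functions $w$ with $\|w(t)\|_{E_A}\le r$ and $\|w(t)-w(s)\|_{E_A^*}\le r|t-s|$ for all $s,t\in[0,T]$ form a relatively compact subset of $\mathcal C$.
\end{lemma}

\begin{proof}
Their values lie in a compact subset of $H$. Since $\|x\|_H^2\le\|x\|_{E_A}\|x\|_{E_A^*}$, they satisfy $\|w(t)-w(s)\|_H^2\le2r^2|t-s|$. The Arzel\`a--Ascoli theorem applies.
\end{proof}

The next statement is the form that the Prokhorov and portmanteau theorems take when one marginal is fixed. It holds for any Polish space in place of $\mathcal C$. It is due to Jacod and M\'emin \cite{JM1}; see also \cite{Bal} and \cite[Chapters 2 and 3]{HL}.

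\begin{proposition}\label{prop:stable}
Let $v_n$ be $\mathcal C$-valued random variables on $(\Omega,\mathcal F,\Prob)$ whose laws are tight. Then there is a probability measure $\bar\Prob$ on $(\Omega\times\mathcal C,\mathcal F\otimes\mathscr B(\mathcal C))$ such that, along a subsequence:
\begin{itemize}
\item[a)] $\E[f\,g(v_n)]\to\int f(\omega)g(w)\,\bar\Prob(\df\omega,\df w)$ for all bounded measurable $f$ on $\Omega$ and all bounded continuous $g$ on $\mathcal C$;
\item[b)] $\limsup_n\Prob\{\omega:(\omega,v_n(\omega))\in\Gamma\}\le\bar\Prob(\Gamma)$ for every measurable set $\Gamma$ whose sections $\{w:(\omega,w)\in\Gamma\}$ are closed.
\end{itemize}
\end{proposition}

\section{The Flow of the Noise}\label{sec:flow}

Fix a complete probability space $(\Omega,\mathcal F,\Prob)$ carrying a Poisson random measure $\eta$ on $(0,\infty)\times\Ball$ with mean measure $\df t\otimes\nu$. Let $\mathbb F=(\mathcal F_t)$ be its augmented natural filtration.

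Let $\Alg$ be the set of $Q\in\mathcal L(H)$ such that both $Q$ and $Q^*$ restrict to bounded operators on $E_A$. With the norm
\[
\|Q\|_\Alg=\max\big\{\|Q\|_{\mathcal L(H)},\ \|Q\|_{\mathcal L(E_A)},\ \|Q^*\|_{\mathcal L(E_A)}\big\}
\]
it is a Banach algebra that contains $I$ and the $B_m$. Each $Q\in\Alg$ extends to $E_A^*$ by $\langle Qf,x\rangle=\langle f,Q^*x\rangle$. The extension has norm at most $\|Q\|_\Alg$ and respects products.

To integrate stochastically, we pass to a Hilbert space inside $\Alg$.

\begin{lemma}\label{lem:K}
There is a separable Hilbert space $\K$, continuously embedded in $\Alg$ and containing $I$, on which each map $Q\mapsto B_mQ$ is a bounded operator.
\end{lemma}

\begin{proof}
For a word $\mathbf m=m_1\dots m_k$ in the letters $1,\dots,N$, put $|\mathbf m|=k$ and $B_{\mathbf m}=B_{m_1}\cdots B_{m_k}$. The empty word gives $I$. Choose $\rho>0$ with $\rho^2>\sum_m\|B_m\|_\Alg^2$. Then
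\[
\sum_{\mathbf m}\rho^{-2|\mathbf m|}\|B_{\mathbf m}\|_\Alg^2\le\sum_{k\ge0}\Big(\rho^{-2}\sum_{m}\|B_m\|_\Alg^2\Big)^k<\infty .
\]
By the Cauchy--Schwarz inequality, $\pi a=\sum_{\mathbf m}a_{\mathbf m}\rho^{-|\mathbf m|}B_{\mathbf m}$ defines a bounded map from $\ell^2(\text{words})$ to $\Alg$. Let $\K$ be its range, with the norm of $\ell^2/\ker\pi$. If $\sigma_m$ is the isometry of $\ell^2$ that prefixes the letter $m$ to each word, then $B_m\pi a=\rho\,\pi\sigma_ma$. Hence $\|B_mQ\|_\K\le\rho\|Q\|_\K$.
\end{proof}

By the exponential series, left multiplication by $J_l-I$ has norm at most $C|l|$ on $\K$ for $l\in\Ball$, and left multiplication by $J_l-I+\im\B(l)$ has norm at most $C|l|^2$. Thus
\begin{equation}\label{eq:U}
U(t)=I+\int_0^t\!\!\int_\Ball(J_l-I)U(s-)\,\tilde\eta(\df s,\df l)+\int_0^t\!\!\int_\Ball\big(J_l-I+\im\B(l)\big)U(s)\,\nu(\df l)\,\df s
\end{equation}
is a linear equation with bounded coefficients in the Hilbert space $\K$. The usual Picard iteration, with the It\^o isometry and Doob's inequality, gives an adapted \cadlag{} solution with $\E\sup_{t\le T}\|U(t)\|_\K^2<\infty$.

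We shall use the following chain rule three times. It holds on any stochastic basis on which $\eta$ is a Poisson random measure and $U$ solves \eqref{eq:U}.

\begin{lemma}\label{lem:chain}
Let $Y,Z$ be separable Hilbert spaces, and let $\phi:\K\times Y\to Z$ be of class $C^2$ with $\phi''$ bounded on bounded sets. Let $v(t)=v_0+\int_0^t\dot v\,\df s$, where $v_0\in Y$ and $\dot v$ is progressively measurable with almost surely bounded paths. Put
\[
\mathscr L\phi(Q,y)=\int_\Ball\Big(\phi(J_lQ,y)-\phi(Q,y)-\frac{\df}{\df s}\Big|_{s=0}\phi(J_{sl}Q,y)\Big)\nu(\df l).
\]
Then, almost surely for all $t\in[0,T]$,
\begin{align*}
\phi(U(t),v(t))=\phi(I,v_0)&+\int_0^t\big(\partial_y\phi(U,v)\dot v+\mathscr L\phi(U,v)\big)\,\df s\\
&+\int_0^t\!\!\int_\Ball\big(\phi(J_lU(s-),v(s))-\phi(U(s-),v(s))\big)\,\tilde\eta(\df s,\df l),
\end{align*}
and the last term is a local martingale.
\end{lemma}

\begin{proof}
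Apply Theorem \ref{thm:ito} to the pair $(U,v)$. The last term of \eqref{eq:ito} contains $-\partial_Q\phi\,(J_l-I)U$, and the drift of $U$ contributes $\partial_Q\phi\,(J_l-I+\im\B(l))U$. Their sum is $\partial_Q\phi\,(\im\B(l)U)=-\frac{\df}{\df s}\big|_{s=0}\phi(J_{sl}U,v)$.
\end{proof}

\begin{proposition}\label{prop:unitary}
Almost surely, $U(t)$ is unitary on $H$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
For $x\in H$, the function $\phi(Q)=\|Qx\|_H^2$ is invariant under $Q\mapsto J_lQ$, since $J_l$ is unitary. Lemma \ref{lem:chain} therefore gives $\|U(t)x\|_H=\|x\|_H$. Letting $x$ run through a countable dense set, we see that almost surely every $U(t)$ is an isometry.

Consequently $\Pi(t)=I-U(t)U(t)^*$ is an orthogonal projection, and its norm is $0$ or $1$. The path $\Pi$ is \cadlag{} in $\mathcal L(H)$. At a jump time, \eqref{eq:U} gives $U(t)=J_lU(t-)$ for some $l$, so $\Pi(t)=J_l\Pi(t-)J_l^*$ has the same norm as $\Pi(t-)$. Hence $t\mapsto\|\Pi(t)\|$ is continuous. It starts at $0$, so it vanishes identically.
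\end{proof}

We set $U\equiv I$ on the exceptional null set. Every path of $U$ is then unitary, and it is \cadlag{} and bounded in $\Alg$.

\section{Energy Estimates for the Galerkin Approximation}\label{sec:energy}

We consider the following equation in $H_n$:
\begin{equation}\label{eq:gal}
v_n(t)=P_nu_0-\im\int_0^tP_nU(s)^*G\big(U(s)v_n(s)\big)\,\df s,\qquad u_n:=Uv_n .
\end{equation}

\begin{proposition}\label{prop:mass}
For every $\omega$, equation \eqref{eq:gal} has a unique solution on $[0,T]$. The process $v_n$ is adapted, and $\|u_n(t)\|_H=\|v_n(t)\|_H=\|P_nu_0\|_H$ for all $t$.
\end{proposition}

\begin{proof}
The vector field $b(t,y)=-\im P_nU(t)^*G(U(t)y)$ on $H_n$ is \cadlag{} in $t$. It is Lipschitz in $y$ on bounded sets, uniformly in $t$. By \eqref{eq:ham},
\[
\Real\langle b(t,y),y\rangle=\Real\big(-\im\langle G(U(t)y),U(t)y\rangle\big)=0 .
\]
So the local solution has constant norm and is global. It is unchanged if we compose $b(t,\cdot)$ with the radial retraction onto the ball of radius $\|u_0\|_H$. The field is then globally Lipschitz, so $v_n$ is the limit of the Picard iterates, which are adapted.
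\end{proof}

Thus $u_n$ takes values in $\mathcal D=\{u\in E_A:\|u\|_H\le\|u_0\|_H\}$. On this set both signs of the nonlinearity can be treated together. Below, constants may depend on $u_0$, $T$ and the data in the assumptions, but not on $n$.

\begin{lemma}\label{lem:W}
Let $\Lambda(u)=1+\|u\|_{E_A}^2+\|u\|_X^{\alpha+1}$.
\begin{itemize}
\item[a)] There is $c>0$ such that $W=\mathcal E+c$ satisfies $C^{-1}\Lambda\le W\le C\Lambda$ on $\mathcal D$.
\item[b)] For every integer $q\ge2$, and all $u\in\mathcal D$, $l\in\Ball$ and $s\in[0,1]$,
\[
\Big|\frac{\df^2}{\df s^2}W(J_{sl}u)^q\Big|\le C_q|l|^2\,W(u)^q .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Ad a).} The upper bound is clear. On $\mathcal D$ we have $\|A^{1/2}u\|_H^2\ge\|u\|_{E_A}^2-\|u_0\|_H^2$, which settles the defocusing case. In the focusing case $\theta(\alpha+1)<2$, so \eqref{eq:GN} and Young's inequality give $\|u\|_X^{\alpha+1}\le\varepsilon\|u\|_{E_A}^2+C_\varepsilon$ on $\mathcal D$. For small $\varepsilon$ this yields $\mathcal E(u)\ge\frac14\|u\|_{E_A}^2+\|u\|_X^{\alpha+1}-C$.

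\emph{Ad b).} Put $z(s)=J_{sl}u\in\mathcal D$ and $g(s)=W(z(s))$. By Assumption \ref{ass:noise}, $\|z^{(j)}(s)\|\le C|l|^j\|u\|$ for $j=0,1,2$, in the norm of $E_A$ and in that of $X$. Furthermore,
\[
g'=\Real\langle Az+F(z),z'\rangle,\qquad
g''=\Real\langle Az+F(z),z''\rangle+\Real\langle Az'+F'[z]z',z'\rangle .
\]
Assumption \ref{ass:F} and part a) give $|g^{(j)}|\le C|l|^j\Lambda(u)\le C|l|^jW(u)$ for $j=0,1,2$. Now use $(g^q)''=qg^{q-1}g''+q(q-1)g^{q-2}(g')^2$.
\end{proof}

\begin{proposition}\label{prop:tail}
For every integer $q\ge2$, all $n$ and all $R>0$,
\begin{equation}\label{eq:tail}
\Prob\Big\{\sup_{t\le T}\|u_n(t)\|_{E_A}>R\Big\}\le C_qR^{-2q}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:chain} to $\phi(Q,y)=W(Qy)^q$ on $\K\times H_n$. With $f=U^*G(u_n)$ we have $\dot v_n=-\im P_nf$. Since $\langle f,P_nf\rangle=\|P_nf\|_H^2$ is real,
\[
\partial_y\phi(U,v_n)\dot v_n=qW(u_n)^{q-1}\Real\langle G(u_n),U\dot v_n\rangle
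=qW(u_n)^{q-1}\Real\langle f,-\im P_nf\rangle=0 .
\]
Lemma \ref{lem:W} b) and Taylor's formula give $\mathscr L\phi(U,v_n)\le\kappa W(u_n)^q$, where $\kappa=C_q\int_\Ball|l|^2\nu(\df l)$. Hence $e^{-\kappa t}W(u_n(t))^q$ is a positive local supermartingale, and so a supermartingale. Its maximal inequality gives
\[
\Prob\Big\{\sup_{t\le T}W(u_n(t))^q>\lambda\Big\}\le\lambda^{-1}e^{\kappa T}W(P_nu_0)^q,\qquad\lambda>0 .
\]
The claim follows from Lemma \ref{lem:W} a), because $\|P_nu_0\|_{E_A}\le\|u_0\|_{E_A}$.
\end{proof}

\begin{corollary}\label{cor:tight}
The laws of the $v_n$ are tight on $\mathcal C$.
\end{corollary}

\begin{proof}
Consider the event that $\|u_n(t)\|_{E_A}\le R$ and $\|U(t)\|_\Alg\le R$ for all $t\le T$. By \eqref{eq:tail}, its probability tends to $1$ as $R\to\infty$, uniformly in $n$. On this event,
\[
\|v_n(t)\|_{E_A}=\|U(t)^*u_n(t)\|_{E_A}\le R^2,\qquad \|\dot v_n(t)\|_{E_A^*}\le CR(R+R^\alpha).
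\]
Lemma \ref{lem:AA} completes the proof.
\end{proof}

\section{Construction of a Martingale Solution}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar\Prob$ be the measure on $\bar\Omega=\Omega\times\mathcal C$ provided by Corollary \ref{cor:tight} and Proposition \ref{prop:stable}. Its first marginal is $\Prob$. We regard $\eta$ and $U$ as functions on $\bar\Omega$, and we set
\[
\bar\eta=\eta,\qquad v(\omega,w)=w,\qquad u=Uv .
\]
Let $\bar{\mathcal F}$ be the completed product $\sigma$-algebra, and let $\bar{\mathbb F}$ be the usual augmentation of the filtration $\mathcal G_t=\mathcal F_t\otimes\sigma(w(s):s\le t\wedge T)$. Then $v$ and $u$ are adapted, and $u$ is \cadlag{} in $H$.

\smallskip
\emph{Step 1. The noise.} Let $\mathcal N_t$ be the $\sigma$-algebra generated by the restriction of $\eta$ to $(t,\infty)\times\Ball$. Take bounded random variables $\zeta$ and $f$ on $\Omega$, measurable for $\mathcal N_t$ and $\mathcal F_t$ respectively. Take a bounded continuous $g$ on $\mathcal C$ that depends only on the path up to time $t$. Since $v_n$ is adapted,
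\[
\E[\zeta f\,g(v_n)]=\E[\zeta]\;\E[f\,g(v_n)] .
\]
By Proposition \ref{prop:stable} a), the same identity holds under $\bar\Prob$ with $v$ in place of $v_n$. A monotone class argument shows that $\mathcal N_t$ is independent of $\mathcal G_t$. Hence $\mathcal G_{t+}$ is independent of $\mathcal N_{t+\varepsilon}$ for every $\varepsilon>0$, and these $\sigma$-algebras generate $\mathcal N_t$. So $\eta$ is an $\bar{\mathbb F}$-Poisson random measure.

The stochastic integral in \eqref{eq:U} is the $L^2$-limit of the same elementary integrals on both bases. Thus \eqref{eq:U} remains valid on $\bar\Omega$.

\smallskip
\emph{Step 2. The equation for $v$.} For $k,R\in\mathbb N$, let $\Gamma_{k,R}$ be the set of $(\omega,w)\in\bar\Omega$ such that, with $U=U(\cdot,\omega)$ and for all $t\in[0,T]$,
\begin{gather}
\|U(t)w(t)\|_{E_A}\le R,\label{eq:G1}\\
\|P_ku_0\|_H\le\|w(t)\|_H\le\|u_0\|_H,\label{eq:G2}\\
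P_kw(t)=P_ku_0-\im\int_0^tP_kU(s)^*G\big(U(s)w(s)\big)\,\df s .\label{eq:G3}
\end{gather}
By \eqref{eq:weak}, the balls of $E_A$ are closed in $H$, and $G$ is Borel measurable on them. By right-continuity, the three conditions need only be checked on a countable dense set of times containing $T$. So $\Gamma_{k,R}$ is measurable.

Its sections are closed. Indeed, fix $\omega$, and let $w_j\to w$ in $\mathcal C$ with $(\omega,w_j)\in\Gamma_{k,R}$. For each $s$ we have $U(s)w_j(s)\to U(s)w(s)$ in $H$. By \eqref{eq:weak}, $w$ satisfies \eqref{eq:G1} and $G(U(s)w_j(s))\rightharpoonup G(U(s)w(s))$. Since $P_k$ has finite rank, the integrands in \eqref{eq:G3} converge pointwise. They are uniformly bounded, so $w$ satisfies \eqref{eq:G3}. Condition \eqref{eq:G2} clearly passes to the limit.

For $n\ge k$, the function $v_n$ satisfies \eqref{eq:G2} and \eqref{eq:G3} by Proposition \ref{prop:mass}. Therefore \eqref{eq:tail} and Proposition \ref{prop:stable} b) give $\bar\Prob(\Gamma_{k,R})\ge1-C_qR^{-2q}$. The sets $\Gamma_{k,R}$ decrease in $k$, so
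\[
\bar\Prob\Big(\bigcap_k\Gamma_{k,R}\Big)\ge1-C_qR^{-2q}\qquad\text{for all }R\in\mathbb N\text{ and all integers }q\ge2 .
\]
In particular, $\sup_{t\le T}\|u(t)\|_{E_A}$ has moments of all orders. Moreover, almost every point of $\bar\Omega$ lies in $\bigcap_k\Gamma_{k,R}$ for some $R$. Letting $k\to\infty$ in \eqref{eq:G2} and \eqref{eq:G3}, we find that almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:v}
\|u(t)\|_H=\|v(t)\|_H=\|u_0\|_H,\qquad v(t)=u_0-\im\int_0^tU(s)^*G(u(s))\,\df s\quad\text{in }E_A^* .
\end{equation}

\smallskip
\emph{Step 3. The equation for $u$.} The process $\dot v=-\im U^*G(u)$ is progressively measurable, and its paths are almost surely bounded in $E_A^*$. Apply Lemma \ref{lem:chain} on $\bar\Omega$ to the bounded bilinear map $\phi(Q,y)=Qy$ from $\K\times E_A^*$ to $E_A^*$. By \eqref{eq:v} and Proposition \ref{prop:unitary},
\[
\partial_y\phi(U,v)\dot v=-\im UU^*G(u)=-\im G(u),\qquad
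\mathscr L\phi(U,v)=\int_\Ball\big(J_l-I+\im\B(l)\big)u\,\nu(\df l).
\]
The integrand of the stochastic integral is $(J_l-I)u(s-)$. The resulting identity is exactly \eqref{eq:int}.

Finally, almost every path of $u$ is \cadlag{} in $H$ and bounded in $E_A$, and hence weakly \cadlag{} in $E_A$. By \eqref{eq:v}, $u\in L^2(\bar\Omega\times[0,T];E_A^*)$. Thus $u$ is a martingale solution with all the stated properties.
\end{proof}

\appendix

\section{It\^o's Formula for Jump Processes}

We use the standard Hilbert space formula in the following form. See \cite[Appendix B]{ZBL}, where a locally Lipschitz first derivative suffices, or \cite[Theorem B.1]{BHZ}.

\begin{theorem}\label{thm:ito}
Let $Y,Z$ be separable real Hilbert spaces, and let $\phi:Y\to Z$ be of class $C^2$ with $\phi''$ bounded on bounded sets. Let
\[
y(t)=y_0+\int_0^ta(s)\,\df s+\int_0^t\!\!\int_\Ball g(s,l)\,\tilde\eta(\df s,\df l).
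\]
Assume that $a$ is progressively measurable with almost surely bounded paths, and that $g$ is predictable with $\|g(s,l)\|_Y\le|l|\,\gamma(s-)$ for some adapted \cadlag{} process $\gamma$. Then, almost surely for all $t\in[0,T]$,
\begin{equation}\label{eq:ito}
\begin{split}
\phi(y(t))=\phi(y_0)&+\int_0^t\phi'[y]a\,\df s+\int_0^t\!\!\int_\Ball\big(\phi(y(s-)+g)-\phi(y(s-))\big)\,\tilde\eta(\df s,\df l)\\
&+\int_0^t\!\!\int_\Ball\big(\phi(y+g)-\phi(y)-\phi'[y]g\big)\,\nu(\df l)\,\df s,
\end{split}
\end{equation}
and the stochastic integral is a local martingale.
\end{theorem}

In Proposition \ref{prop:unitary} we also used the usual description of the jumps of such a process. Almost surely, $\eta$ has at most one atom at each time. The jump $y(t)-y(t-)$ equals $g(t,l)$ if $(t,l)$ is an atom, and it is zero if there is no atom at time $t$.

\end{document}
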